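\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\add}{\mathsf{add}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\seq}{\mathrm{seq}}

\begin{document}

\title{Reachability in Two-Clock Timed Automata is PSPACE-complete with Fixed
Control and Three Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Fearnley and Jurdzi\'nski proved that reachability is PSPACE-complete for
bounded one-counter automata, and hence for two-clock timed automata. We show
that counter automata with one location and four transitions are already
PSPACE-hard. We deduce hardness for a single two-clock timed automaton with
constants $1$, $P$ and $Q$, where the input consists only of $P$ and $Q$. The
number three is optimal: with two distinct positive constants, two-clock
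reachability is decidable in polynomial time.
\end{abstract}

\section{Introduction}

A timed automaton is a finite automaton whose edges can test and reset
real-valued \emph{clocks}. Many questions about real-time systems come down to
\emph{reachability} in this model. Alur and Dill proved that the problem is
PSPACE-complete~\cite{AD94}, and Courcoubetis and Yannakakis obtained hardness
with three clocks~\cite{CY92}. With one clock, the problem is
NLOGSPACE-complete~\cite{LMS04}.

The case of two clocks was the last to be settled. Haase et al.\ proved it
equivalent to reachability in \emph{bounded one-counter automata}~\cite{HOW12},
and Fearnley and Jurdzi\'nski then showed that both problems are
PSPACE-complete~\cite{FJ13}. Their reduction writes a subset-sum game into the
control graph, with one gadget for each round. Recently, Chen et al.\
strengthened this theorem by showing that the counter automaton needs neither
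control states nor guards~\cite{CFF26}.

In both reductions, the number of transitions and the number of distinct
constants grow with the instance. It is not evident that this can be avoided. A
guard only sees the leading digits of the counter, so there is no obvious way
for a small automaton to read a program out of a number while it also stores
data. Moreover, closely related problems are tractable. If every transition can
also be taken backwards, then reachability is solved in polynomial time by the
orbit-counting algorithm of Agol et al.~\cite{AHT06}.

Automata with variable constants have been studied under the name
\emph{parametric} timed automata, where one asks whether some choice of the
parameters makes the target reachable. For two clocks and discrete time, this is
decidable with one parameter~\cite{BO14,GH20}, and Tan and Wang have shown that
it is undecidable with two~\cite{TW26}. This gives no lower bound for checking
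\emph{given} parameter values: for the automaton of Tan and Wang, that takes
quasilinear time.

\paragraph{\bf Our contribution.}

We show that the automaton does not need to grow, and we determine exactly how
many constants are required for hardness.
\begin{itemize}
\item Reachability is PSPACE-complete for bounded one-counter automata with one
location and four transitions (Theorem~\ref{thm:four}), and for two-clock timed
automata with two locations and six edges (Corollary~\ref{cor:six}).
\item There is a single two-clock timed automaton, with constants $1$, $P$ and
$Q$, for which reachability is PSPACE-complete when $P$ and $Q$ are the input
(Theorem~\ref{thm:three}).
\item For two-clock timed automata with at most two distinct positive constants,
reachability is decidable in polynomial time, even when the automaton is part of
the input (Theorem~\ref{thm:two}).
\end{itemize}
We do not know whether three transitions suffice. Our four transitions have
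guards, and we also leave open whether a constant number of transitions suffices
in the model of Chen et al.

The lower bound passes through two intermediate problems, \emph{balanced lists}
and \emph{subset-sum walks}. These adapt earlier ideas. Writing a strategy as a
list of plays, and checking its blocks in different digits of the counter, is
due to Fearnley and Jurdzi\'nski. Chen et al.\ perform such checks without
states, by jumping between the two ends of the counter range. We need a special
form of their theorem, which we prove directly.

The main new step replaces all the moves of a walk by one rotation of a finite
circle, whose continued fraction encodes the instance. Nguyen and Pak used
continued fractions in a similar spirit to prove hardness for short Presburger
sentences~\cite{NP17}. Our rotations are \emph{heavy} in the sense of
Boshernitzan and Ralston~\cite{BR09}.

\section{Bounded one-counter automata and timed automata}

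Numbers are written in binary unless we say otherwise, and all reductions run in
polynomial time. Intervals of counter values are intervals of integers.

We use the model of~\cite{FJ13}. A \emph{bounded one-counter automaton} has a
finite set of locations, an initial location $l_0$, a bound $b$, and transitions
$(l,a,g_1,g_2,l')$ with \emph{update} $a\in[-b,b]$ and \emph{guard}
$[g_1,g_2]\subseteq[0,b]$. Such a transition leads from the state $(l,c)$ to the
state $(l',c+a)$, provided that $c\in[g_1,g_2]$ and $c+a\in[0,b]$. The
reachability problem asks for a run from $(l_0,0)$ to a given state $(l_t,c_t)$.

A \emph{two-clock timed automaton} has real-valued clocks $x$ and $y$, which
start at $0$ and increase at the same rate. Each edge has a guard and a set of
clocks to be reset. A guard is a conjunction of comparisons ($<$, $\le$, $=$,
$\ge$, $>$) between a clock and a natural number. The \emph{constants} of the
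automaton are the positive numbers in its guards. The reachability problem asks
for a run from the initial location to a given target location.

Both problems are in PSPACE~\cite{AD94,HOW12}, so our completeness results only
require lower bounds.

\section{Subset-sum games and balanced lists}

A \emph{subset-sum game} is a sentence
\begin{equation}
\label{eq:game}
\forall s_n\,\exists t_n\,\cdots\,\forall s_1\,\exists t_1:\quad
\sum_{j=1}^n(\alpha_js_j+\beta_jt_j)=\gamma,
\end{equation}
with integer coefficients and with variables that range over $\{0,1\}$. Deciding
its truth is PSPACE-complete, as shown in~\cite{FJ13} following
Travers~\cite{T06}. (There, the players choose from pairs $\{A,A'\}$. We write
the chosen number as $A+(A'-A)s$.)

We replace the quantifiers by counting conditions. A \emph{list instance}
consists of a height $n\ge1$, given in unary, a finite set $I$ of coordinates,
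and positive integers $T$ and $w_i$ for $i\in I$. Each coordinate also has a
\emph{level} $\ell_i\in[1,n]$ and a \emph{quota} $k_i\in[0,2^{\ell_i}]$. The
\emph{$j$-blocks} of a list are obtained by cutting it into consecutive pieces
of length $2^j$.

\begin{definition}[Balanced list]
Let $0\le j\le n$. A list of $2^j$ vectors from $\{0,1\}^I$ is balanced if:
\begin{itemize}
\item every vector $v$ in the list satisfies $\sum_i w_iv_i=T$, and
\item for each $i$ with $\ell_i\le j$, every $\ell_i$-block contains exactly
$k_i$ vectors with $v_i=1$.
\end{itemize}
\end{definition}

An instance is \emph{positive} if it has a balanced list of length $2^n$. Quotas
can force such a list to enumerate the plays of a strategy, which gives the
following lemma. Its proof is in Appendix~\ref{app:lists}.

\begin{lemma}
\label{lem:lists}
It is PSPACE-hard to decide whether a list instance is positive.
\end{lemma}

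\section{Subset-Sum Walks}

\paragraph{\bf Outline.}

We next turn a list instance into a walk on an interval, whose steps are subset
sums of some weights. The rotation that we construct later will supply these
weights. We can make them grow quickly, but we cannot prescribe their values.
The reduction must therefore work for \emph{every} quickly growing sequence.

\paragraph{\bf Formal definition.}

Suppose that we have an equation
\begin{equation}
\label{eq:filter}
u_1\eps_1+\dots+u_N\eps_N=S
\end{equation}
with integer coefficients, positive \emph{weights} $D_1,\dots,D_N$, and a bound
$B$. A \emph{move} adds $B-\sum_i\eps_iD_i$ to the current value, where
$\eps\in\{0,1\}^N$ is any solution of~\eqref{eq:filter}. A \emph{walk} is a
sequence of moves along which the value stays in $[0,B]$.

\begin{lemma}
\label{lem:walks}
Given a list instance of height $n$, let $G=2^{n+4}$. We can compute in
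polynomial time an equation~\eqref{eq:filter} with the following properties.
\begin{enumerate}
\item[(a)] We have $u_{i+1}+\dots+u_N\ne S$ for all $0\le i\le N$.
\item[(b)] Given any positive multiples $D_1,\dots,D_N$ of $G$ with
$D_{i+1}\ge GD_i$, we can compute in polynomial time an even bound $0<B<D_N$
such that there is a walk from $B$ to $0$ if and only if the instance is
positive.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:walks}. Property~(a) is a technical condition,
which will let us divide by certain numbers in modular arithmetic.

\section{Outline Of The Construction}

A move involves $N$ binary choices and a test of~\eqref{eq:filter}. Our
automaton makes all of these choices at once, by deciding when to stop a
rotation.

\paragraph{\bf Choosing a subset.}

Consider the rotation that adds $4$ modulo $11$. Let $H(m)$ be the number of the
first $m$ steps that land in the lower half of the circle, minus the number that
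land in the upper half.
\begin{center}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{c|ccccccccccc}
$m$ & 0&1&2&3&4&5&6&7&8&9&10\\\hline
$4m\bmod 11$ & 0&4&8&1&5&9&2&6&10&3&7\\
$H(m)$ & \textbf{0}&1&\textbf{0}&1&2&1&2&1&\textbf{0}&1&\textbf{0}
\end{tabular}
\end{center}
The function $H$ is never negative, and its zeros are the subset sums of
$\{2,8\}$. We will construct rotations that behave like this with any number of
summands.

The automaton keeps the position of the rotation in the high digits of its
counter, and the value of the walk in the low digits. While it rotates, it adds
a large multiple of $H(m)$ to the low digits, and it subtracts a small multiple
of $m$. If it stops when $H(m)>0$, then the low digits exceed $B$, and it will
get stuck. If it stops when $H(m)=0$, then it has subtracted a subset sum.

\paragraph{\bf Checking the equation.}

At the times $2$, $8$ and $2+8$, the distance from the position up to $11$ is
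$3$, $1$ and $3+1$. So the position is a second subset sum, over the same
subset. After stopping, the automaton must cover this distance using steps of a
single size $M$. This tests the second sum modulo $M$. We choose the rotation so
that the test is equivalent to~\eqref{eq:filter}.

\section{Formal Definition and Proof}

\paragraph{\bf The rotation.}

Let $c_1,\dots,c_r\ge4$ be even. Define $(p_{-1},q_{-1})=(-1,1)$,
$(p_0,q_0)=(0,1)$, and, for $1\le i\le r$,
\begin{equation*}
(p_i,q_i)=c_i\,(p_{i-1},q_{i-1})-(p_{i-2},q_{i-2}),\qquad d_i=q_i-q_{i-1}.
\end{equation*}
By induction, every $q_i$ is odd, and
\begin{equation}
\label{eq:cf}
q_i\ge(c_i-1)q_{i-1},\qquad p_iq_{i-1}-p_{i-1}q_i=1.
\end{equation}
Put $p=p_r$ and $q=q_r$. These numbers are coprime, and $0<p<q$ because
$p/q=\sum_{i=1}^r1/(q_{i-1}q_i)$. Let $\sigma_j=1$ if $(jp\bmod q)<q/2$, and let
$\sigma_j=-1$ otherwise. We define $H(m)=\sigma_1+\dots+\sigma_m$.

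\begin{lemma}
\label{lem:zeros}
For $0\le m<q$ we have $H(m)\ge0$, with equality if and only if
$m=\sum_{i=1}^r\eps_id_i$ for some $\eps\in\{0,1\}^r$. In particular,
$H(q-1)=0$.
\end{lemma}

The non-negativity of sums like $H$ was characterised in~\cite{BR09}, and their
zeros are studied in~\cite{BF25}. Appendix~\ref{app:zeros} gives a direct proof
of the statement that we need. The next lemma, proved in
Appendix~\ref{app:residues}, encodes an equation in the rotation.

\begin{lemma}
\label{lem:residues}
Suppose that~\eqref{eq:filter} has property~(a), let $G\ge2$ be even, and let
$r=N+1$. We can compute in polynomial time even numbers $c_1,\dots,c_r\ge G+2$
and a positive integer $M$ such that, for all $\eps\in\{0,1\}^N$ and
$m=d_r+\sum_{i\le N}\eps_id_i$,
\begin{equation*}
M\text{ divides }\bigl((-mp)\bmod q\bigr)
\quad\Longleftrightarrow\quad
\eps\text{ solves~\eqref{eq:filter}}.
\end{equation*}
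\end{lemma}

\paragraph{\bf The automaton.}

Fix a list instance. Take $G$ and the equation from Lemma~\ref{lem:walks}, and
then take $M$ and the rotation from Lemma~\ref{lem:residues}.
By~\eqref{eq:cf} we have
\begin{equation}
\label{eq:growth}
d_i\ge Gq_{i-1}=G\,(1+d_1+\dots+d_{i-1}).
\end{equation}
Hence the weights $D_i=Gd_i$, for $i\le N$, are allowed in
Lemma~\ref{lem:walks}(b). Let $B$ be the resulting bound, and define
\begin{equation*}
W=(Gd_r+B)/2,\qquad U=4\bigl(B+q(W+G)\bigr),\qquad c_{\min}=B-UMq.
\end{equation*}
All of these integers can be computed in polynomial time. For now, we let the
counter range over $[c_{\min},2Uq]$. The automaton has one location, and the
following transitions.
\begin{center}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{l|l|l}
Transition & Guard & Update\\\hline
\textsf{lower} & $[0,\;Uq/2]$ & $Up+W-G$\\
\textsf{upper} & $[Uq/2,\;Uq-U/2]$ & $Up-W-G$\\
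\textsf{wrap} & $[Uq/2,\;2Uq]$ & $-Uq$\\
\textsf{return} & $[c_{\min},\;B-UM]$ & $UM$
\end{tabular}
\end{center}

\paragraph{\bf Runs in the automaton.}

A \emph{round} is a non-empty run that starts and ends in $[0,B]$, and that does
not visit $[0,B]$ in between.

\begin{lemma}
\label{lem:rounds}
Let $z_0,z_1\in[0,B]$. There is a round from $z_0$ to $z_1$ if and only if there
is a move from $z_0$ to $z_1$.
\end{lemma}

\begin{proof}
Consider a counter value $U\pi+z$, where the \emph{position} $\pi$ is an integer
and $|z|\le U/4$. Since $q$ is odd and $B\le U/4$, the guards act as follows.
\begin{itemize}
\item If $\pi=0$, then only \textsf{lower} can be enabled, and it is enabled
exactly when $z\ge0$.
\item If $0<\pi<q/2$, then exactly \textsf{lower} is enabled.
\item If $q/2<\pi<q$, then exactly \textsf{upper} and \textsf{wrap} are enabled.
Taking \textsf{wrap} in this case is called an \emph{exit}.
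\item If $q\le\pi<2q$, then exactly \textsf{wrap} is enabled.
\item If $\pi<0$, then only \textsf{return} can be enabled.
\end{itemize}
So the run from $z_0$ has no choice until it exits, and it rotates $\pi$ by $p$
modulo $q$. After $m$ uses of \textsf{lower} and \textsf{upper}, where
$1\le m\le q$, we have $\pi\equiv mp\pmod q$ and
\begin{equation*}
z=z_0+W(\sigma_0+\dots+\sigma_{m-1})-Gm=z_0+W\bigl(1+H(m-1)\bigr)-Gm.
\end{equation*}
In particular, $|z|\le U/4$ continues to hold. For $m<q$ the position is not
$0$, so the counter is outside $[0,B]$.

Suppose that there is no exit with $m<q$. Then the run comes back to position
$0$ with $z=z_0+W-Gq$. By~\eqref{eq:growth} we have $B<D_N\le d_r<q$, and so
$z<3q/2-Gq/2<0$. The run is now stuck outside $[0,B]$.

Every round must therefore exit at a time $1\le m<q$. An exit is available
exactly when $\sigma_m=-1$, and it leads to the position $-\rho$, where
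$\rho=(-mp)\bmod q$. Since $H(m-1)=H(m)+1$ and $2W=Gd_r+B$, we then have
\begin{equation}
\label{eq:exit}
z=z_0+B+WH(m)-G(m-d_r).
\end{equation}
The rest of the round can only use \textsf{return}. This transition preserves
$z$, adds $M$ to the position, and is enabled as long as the result is at most
$B$. Thus the round can be completed if and only if $M$ divides $\rho$ and
$z\in[0,B]$, and in that case it ends at $z$.

By Lemma~\ref{lem:zeros} we have $H(m)\ge0$, so~\eqref{eq:exit} gives $z>B$ if
$m<d_r$. It also gives $z>B$ if $H(m)\ge1$, because
$G(m-d_r)<Gq_{r-1}\le d_r<W$. Hence every round has $m\ge d_r$ and $H(m)=0$. By
Lemma~\ref{lem:zeros} and~\eqref{eq:growth}, this means that
$m=d_r+\sum_{i\le N}\eps_id_i$ for some $\eps\in\{0,1\}^N$. Conversely, an exit
is available at every such time $m$, because $H(m)=0\le H(m-1)$ implies
$\sigma_m=-1$.

For these times, \eqref{eq:exit} becomes $z=z_0+B-\sum_i\eps_iD_i$. By
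Lemma~\ref{lem:residues}, $M$ divides $\rho$ exactly when $\eps$
solves~\eqref{eq:filter}. This is the definition of a move.
\qed
\end{proof}

If the counter starts at $c_{\min}$, then the automaton is forced to take
\textsf{return} $q$ times, and it first enters $[0,B]$ at $B$. A run from $B$ to
$0$ is a sequence of rounds. So, by Lemmas~\ref{lem:walks}
and~\ref{lem:rounds}, the value $0$ is reachable from $c_{\min}$ if and only if
the list instance is positive. Subtracting $c_{\min}$ from the range, the guards
and the target gives an automaton that starts at $0$. With
Lemma~\ref{lem:lists}, this proves our main theorem.

\begin{theorem}
\label{thm:four}
Reachability is PSPACE-complete for bounded one-counter automata with one
location and four transitions, three with a positive update and one with a
negative update.
\end{theorem}

\begin{corollary}
\label{cor:six}
Reachability is PSPACE-complete for two-clock timed automata with two locations
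and six edges.
\end{corollary}

\begin{proof}
Tighten the guards so that no update can leave $[0,b]$. As in~\cite{HOW12}, we
store the counter as a difference of clocks: the value $c$ is represented by
$(x,y)=(c,0)$. A transition with update $a>0$ and guard $[g_1,g_2]$ becomes a
loop that tests $y=a\land g_1+a\le x\le g_2+a$ and resets $y$.

The transition with update $-d$ becomes two loops. The first tests
$x=b+1\land b+1-g_2\le y\le b+1-g_1$ and resets $x$, which gives $(0,b+1-c)$. The
second tests $y=b+1-d\land x\le b-d$ and resets $y$, which gives $(c-d,0)$. A
sixth edge tests $x=c_t\land y=0$ and enters the target location.

The guard of the second loop for $-d$ implies $x<y$, and all other guards imply
$x\ge y$. Hence the two loops for $-d$ can only be used as a consecutive pair.
\qed
\end{proof}

\section{Three Constants}

\paragraph{\bf Outline.}

An instance of Theorem~\ref{thm:four} is described by a fixed number of
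integers, which we now pack into two. Tan and Wang also pack a tuple into two
parameters, using Chinese remainders~\cite{TW26}. We use the quotients of
Euclid's algorithm, which gives a short proof in our setting. From now on, $p$
and $q$ no longer refer to the rotation.

\paragraph{\bf Templates.}

A \emph{$k$-template} is a finite graph with an initial location $l_0$ and a
target location $l_t$, whose edges are labelled by the symbols $\pm1$, $\pm p$,
$\pm q$ and $\pm a_1,\dots,\pm a_k$. Values for these parameters are
\emph{admissible} if $p,q\ge1$ and $0\le a_i\le p+q$. Admissible values turn the
template into a counter automaton with bound $p+q$ and trivial guards. The
template \emph{accepts} the values if there is a run from $(l_0,0)$ to
$(l_t,0)$.

A guard $[g_1,g_2]$ can be checked by the updates $-g_1$, $+g_1$, $+(b-g_2)$,
$-(b-g_2)$, and the target value can be checked by a final update $-c_t$. Taking
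$p=1$ and $q=b-1$, Theorem~\ref{thm:four} gives a single $13$-template for which
acceptance is PSPACE-hard. The next lemma, proved in Appendix~\ref{app:pack},
removes one parameter.

\begin{lemma}
\label{lem:pack}
For every $k$-template with $k\ge1$ there is a $(k-1)$-template such that the
former accepts admissible values $(p,q,a_1,\dots,a_k)$ if and only if the latter
accepts $(p',q',a_1,\dots,a_{k-1})$, where
\begin{equation*}
p'=p+q,\qquad q'=3(p+q)(q+a_k)+p.
\end{equation*}
\end{lemma}

The new values are admissible, and their length is linear in the length of the
old ones. So thirteen applications give a $0$-template for which acceptance of
$(p,q)$ is PSPACE-hard.

\paragraph{\bf Simulation by a timed automaton.}

Suppose that one clock, called \emph{active}, has value $c$, and that the other
clock is $0$. We use two kinds of edge. The edge $\add(a)$ tests that the other
clock equals $a$ and resets it, which changes $c$ to $c+a$. The edge $\flip(a)$
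tests that the active clock equals $a$ and resets it, after which the clocks
swap roles. This is possible exactly when $c\le a$, and it changes $c$ to $a-c$.

Put $P=p$ and $Q=p+q$. We replace the updates as follows, where $a\in\{1,p\}$.
\begin{center}
\setlength{\tabcolsep}{9pt}
\begin{tabular}{c|l|l}
Update & Edges & Possible from $c\in[0,Q]$ when\\\hline
$+a$ & $\add(a)\;\flip(Q)\;\flip(Q)$ & $c+a\le Q$\\
$-a$ & $\flip(Q)\;\add(a)\;\flip(Q)$ & $c-a\ge0$\\
$+q$ & $\flip(P)\;\flip(Q)$ & $c+q\le Q$\\
$-q$ & $\flip(Q)\;\flip(P)$ & $c-q\ge0$
\end{tabular}
\end{center}
Each sequence performs its update and contains two flips, so $x$ can be the
active clock at every location of the template. From $l_t$, the sequence
$\add(Q)\;\flip(Q)$ checks that $c=0$ and enters a new target location. We have
shown the following.

\begin{theorem}
\label{thm:three}
There is a fixed two-clock timed automaton, whose guards all have the form $x=a$
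or $y=a$ with $a\in\{1,P,Q\}$, for which the following problem is
PSPACE-complete: given $P$ and $Q$, is the target location reachable?
\end{theorem}

\section{Two Constants}

We finish by showing that none of the three constants can be spared. Let $p\ge0$
and $K\ge1$ be integers, and let $q>Kp$ be an integer. A \emph{$(q,p,K)$-system}
is a finite directed graph with a source $s$ and a target $t$. Its states are
pairs of a vertex and a real number $z\in[0,q)$. The label of an edge relates
the old value $z$ to the new value $z'$. It is a boolean combination of
comparisons of $z$, $z'$ and $z'-z$ with numbers from
\begin{equation*}
\{0\}\cup\{\pm jp,\ \pm(q-jp)\;:\;1\le j\le K\}.
\end{equation*}
The reachability problem asks for a path from $(s,0)$ to $(t,0)$. In this
section, $K$ is given in unary.

A system can follow a timed automaton by storing $x-y$ modulo $q$. The details
are in Appendix~\ref{app:systems}.

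\begin{lemma}
\label{lem:systems}
Let $0<Kp<q$. Reachability in two-clock timed automata with constants in
$\{p,2p,\dots,Kp,q\}$ reduces to reachability in $(q,p,K)$-systems.
\end{lemma}

Systems can be solved by following Euclid's algorithm. We cut $[0,q)$ into
layers of length $p$, and obtain a $(p,\,q\bmod p,\,1)$-system. There may be
exponentially many layers, but almost all of them are identical, and they can be
eliminated by repeated squaring. Appendix~\ref{app:euclid} shows that the system
stays small throughout.

\begin{lemma}
\label{lem:euclid}
Reachability in $(q,p,K)$-systems is decidable in polynomial time, where $q$,
$p$ and $K$ are part of the input.
\end{lemma}

\begin{theorem}
\label{thm:two}
Let $0<Kp<q$. Reachability in two-clock timed automata with constants in
$\{p,2p,\dots,Kp,q\}$ is decidable in time polynomial in $K$, $\log q$ and the
size of the automaton.
\end{theorem}

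The case $K=1$ covers two arbitrary constants, and the case $p=1$ covers one
large constant together with any number of small ones. Combining this with
Theorem~\ref{thm:three} gives two exact thresholds.

\begin{corollary}
The following hold for two-clock timed automata.
\begin{itemize}
\item Reachability is decidable in polynomial time with at most two distinct
constants, and it is PSPACE-complete with three.
\item For a fixed automaton whose parameter values are the input, reachability
is decidable in polynomial time with one parameter, and it can be
PSPACE-complete with two.
\end{itemize}
\end{corollary}

\appendix

\section{Proof of Lemma~\ref{lem:lists}}
\label{app:lists}

\paragraph{\bf Merging equations.}

Let $E_1,\dots,E_h$ be affine forms with integer coefficients in $0/1$
variables, and let the integer $R$ exceed every possible value of each $|E_i|$.
Then $\sum_iR^iE_i=0$ holds if and only if every $E_i$ is $0$. So we may use
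several linear equations, and merge them at the end.

\paragraph{\bf Making the game symmetric.}

Given a game with at least one round, add a new outermost round. Its existential
variable has coefficient $0$, and the coefficient of its universal variable is
chosen so that all coefficients sum to $2\gamma$. Write the result in the
form~\eqref{eq:game}, so that $n\ge2$. The equation is now invariant under
complementing all variables.

When $s_n=0$ we have the original game, so a winning strategy for the new game
gives one for the original. Conversely, a winning strategy for the original game
can be used when $s_n=0$, and its complement can be used when $s_n=1$. In the
resulting strategy, each variable equals $1$ in exactly half of the $2^n$ plays.

\paragraph{\bf The instance.}

Every variable of the game is a coordinate, and we impose the equation of the
game. For $1\le j<i\le n$ and $z\in\{s_i,t_i\}$, we add coordinates $f_{z,j}$
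and $g_{z,j}$, with the equation
\begin{equation*}
z+s_j=f_{z,j}+2g_{z,j}.
\end{equation*}
Thus $f_{z,j}$ is the exclusive or of $z$ and $s_j$, and $g_{z,j}$ is their
conjunction. The coordinates $s_j$ and $f_{z,j}$ have level $j$ and quota
$2^{j-1}$. Each $t_j$ has level $n$ and quota $2^{n-1}$, and each $g_{z,j}$ has
level $n$ and quota $2^{n-2}$.

Suppose that the sentence is true. List the plays of the symmetric strategy in
lexicographic order of $(s_n,\dots,s_1)$. In a $j$-block, $s_j$ is $1$ in half of
the plays, while $s_i$ and $t_i$ are constant for $i>j$. Hence the quotas for
$s_j$ and $f_{z,j}$ are met, and $g_{z,j}$ is $1$ half as often as $z$. By the
symmetry of the strategy, the remaining quotas are also met.

Conversely, take a balanced list of length $2^n$. We show, by induction on $j$,
that $s_i$ and $t_i$ are constant on $j$-blocks for all $i>j$. This is trivial
for $j=0$. For $j\ge1$, consider a $j$-block. By induction, $s_j$ is constant on
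each half, so its quota makes it differ between the halves. The same applies to
each $f_{z,j}$. Therefore $z$ has the same value on both halves, as required.

It follows that the $(j-1)$-blocks correspond bijectively to the values of
$(s_n,\dots,s_j)$, and that $t_j$ is a function of these values. So the list
consists of the plays of a strategy, and all of them are winning.

\paragraph{\bf Positive coefficients.}

Merge the equations into $\sum_iw_iv_i=T$. If $w_i<0$, replace $v_i$ by $1-v_i$
and $k_i$ by $2^{\ell_i}-k_i$. If $w_i=0$, delete the coordinate, since its quota
can always be met. If now $T\le0$, then the answer is yes exactly when $T$ and
all quotas are $0$, and we output a fixed instance with the same answer.
\qed

\section{Proof of Lemma~\ref{lem:walks}}
\label{app:walks}

\paragraph{\bf The equation.}

We use the variables $\lambda_0,\dots,\lambda_n$, and $v_i$ for $i\in I$. The
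sequence $\eps_N,\eps_{N-1},\dots,\eps_1$, in order of decreasing weight, is
\begin{equation*}
\lambda_0,\ \lambda_1,\ (v_i)_{\ell_i=1},\ \lambda_2,\ (v_i)_{\ell_i=2},\
\dots,\ \lambda_n,\ (v_i)_{\ell_i=n}.
\end{equation*}
Equation~\eqref{eq:filter} is obtained by merging $\sum_j\lambda_j=1$ and
$\sum_iw_iv_i=T\lambda_0$, as in Appendix~\ref{app:lists}. Property~(a) says that
no solution has its ones on exactly an initial segment of this sequence. The
segment of length one violates the second equation, because $T>0$, and all other
segments violate the first.

Let $\Lambda_j$ be the weight of $\lambda_j$, let $\Omega_i$ be the weight of
$v_i$, and put $\Lambda_{n+1}=0$. Since all $w_i$ are positive, there are just
two kinds of move.
\begin{itemize}
\item For $1\le j\le n$, \emph{up-move $j$} adds $B-\Lambda_j$.
\item For each $v$ with $\sum_iw_iv_i=T$, \emph{down-move $v$} adds
$B-\Lambda_0-\sum_iv_i\Omega_i$.
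\end{itemize}

\paragraph{\bf The bound.}

Let $L$ be a list of $2^j$ vectors, where $0\le j\le n$, and let $L_i$ count its
ones in coordinate $i$. Define
\begin{equation*}
\kappa(L)=\sum_{h=j+1}^n2^{j-h}\Lambda_h+
\sum_{i\in I}\bigl(2^{j-\ell_i}k_i-L_i\bigr)\Omega_i.
\end{equation*}
If $j\ge1$ and $L$ has halves $L'$ and $L''$, then
\begin{equation}
\label{eq:kappa}
\kappa(L)=\kappa(L')+\kappa(L'')-\Lambda_j.
\end{equation}
Every weight has a coefficient of absolute value at most $2^n$ in $\kappa(L)$.
So, if $D$ is the largest weight with a non-zero coefficient $a$, then
$|\kappa(L)-aD|\le2^nD/(G-1)\le D/10$. This gives two estimates.
\begin{enumerate}
\item[(i)] If $L$ is balanced, then
$0.4\Lambda_{j+1}\le\kappa(L)\le0.6\Lambda_{j+1}$. Indeed, the leading term is
$\Lambda_{j+1}/2$ when $j<n$, and all terms vanish when $j=n$.
\item[(ii)] If $L'$ and $L''$ are balanced but $L$ is not, then
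$2\Lambda_{j+1}<|\kappa(L)|<0.4\Lambda_j$. Indeed, $D$ then belongs to a
coordinate of level $j$, so $G\Lambda_{j+1}\le D\le\Lambda_j/G$ and
$1\le|a|\le2^n$.
\end{enumerate}
Let $\kappa_0$ be the value of $\kappa$ on the list that contains only the zero
vector, and set $B=(\Lambda_0+\kappa_0)/2$. This is an even integer, because all
weights are multiples of $2^{n+4}$. The leading term of $\kappa_0$ is
$\Lambda_1/2$, so $2\Lambda_1<B<\Lambda_0=D_N$.

Up-move $j$ takes a value $\xi\in[0,B]$ to $B-(\Lambda_j-\xi)$, and it is allowed
exactly when $\xi\le\Lambda_j$. Down-move $v$ takes a value $B-\eta\in[0,B]$ to
$\kappa(v)-\eta$, and it is allowed exactly when $\eta\le\kappa(v)$. Hence only
up-moves are allowed in $[0,\Lambda_1]$, and only down-moves are allowed in
$[B-\Lambda_1,B]$.

We associate a sequence of moves with each list of solutions. For a single
vector, $\seq(v)$ is down-move $v$. For $L=L'L''$ of length $2^j$, the sequence
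$\seq(L)$ is $\seq(L')$, then up-move $j$, then $\seq(L'')$.
By~\eqref{eq:kappa}, it takes $B-\eta$ to $\kappa(L)-\eta$.

\paragraph{\bf From lists to walks.}

We claim that $\seq(L)$ is a walk from $B-\eta$ whenever $L$ is balanced and
$0\le\eta\le\kappa(L)$. This is clear for a single vector. For $L=L'L''$ of
length $2^j$, estimate~(i) gives $\kappa(L'),\kappa(L'')\le\Lambda_j$, and so
$\eta\le\kappa(L')$ by~\eqref{eq:kappa}. By induction, $\seq(L')$ is a walk to
$\kappa(L')-\eta\le\Lambda_j$. Up-move $j$ then leads to $B-\eta'$, where
$\eta'=\Lambda_j-\kappa(L')+\eta$ lies in $[0,\kappa(L'')]$, and induction
applies again. For a balanced list of length $2^n$ and $\eta=0$, we obtain a walk
from $B$ to $0$.

\paragraph{\bf From walks to lists.}

We prove the following statement for $0\le j\le n$.
\begin{quote}
$(\ast_j)$ If $0\le\eta\le\Lambda_{j+1}$, then every walk from $B-\eta$ to $0$
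begins with $\seq(L)$ for some balanced list $L$ of length $2^j$.
\end{quote}
For $j=0$, the walk is non-empty and must begin with a down-move. Let $j\ge1$,
and assume $(\ast_0),\dots,(\ast_{j-1})$.

First consider any walk to $0$ from a value $\xi$ with
$\Lambda_{j+1}<\xi\le\Lambda_j$. It begins with some up-move $h\le j$, which leads
to $B-(\Lambda_h-\xi)$. By $(\ast_{h-1})$ and~(i), it later reaches a value of at
most $0.6\Lambda_h-(\Lambda_h-\xi)$. This is non-negative, so
$\xi\ge0.4\Lambda_h$. Since $\xi\le\Lambda_j$, we conclude that
\begin{equation}
\label{eq:forced}
h=j\qquad\text{and}\qquad\xi\ge0.4\Lambda_j.
\end{equation}

Now consider a walk as in $(\ast_j)$. By $(\ast_{j-1})$, it begins with
$\seq(L')$ for a balanced list $L'$ of length $2^{j-1}$. By~(i), the value
$\kappa(L')-\eta$ lies in $(\Lambda_{j+1},\Lambda_j]$. By~\eqref{eq:forced} and
$(\ast_{j-1})$, the walk continues with up-move $j$ and then $\seq(L'')$, for
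another balanced list $L''$ of that length. With $L=L'L''$, the value is now
$\xi=\kappa(L)-\eta\ge0$. If $L$ were not balanced, then~(ii) would give
$\Lambda_{j+1}<\xi<0.4\Lambda_j$, which contradicts~\eqref{eq:forced}. This proves
$(\ast_j)$.

By $(\ast_n)$, a walk from $B$ to $0$ yields a balanced list of length $2^n$.
\qed

\section{Proof of Lemma~\ref{lem:zeros}}
\label{app:zeros}

Define $H_i$ in the same way as $H$, using $p_i$ and $q_i$. Let $Z_i$ be the set
of subset sums of $d_1,\dots,d_i$. Since these numbers add up to $q_i-1$, we have
$q_i-1-Z_i=Z_i$. We show by induction that, on $[0,q_i-1]$, the function $H_i$ is
non-negative and has zero set $Z_i$. This is trivial for $i=0$.

Let $i\ge1$. By~\eqref{eq:cf},
\begin{equation*}
\frac{jp_i}{q_i}=\frac{jp_{i-1}}{q_{i-1}}+\frac{j}{q_{i-1}q_i}.
\end{equation*}
The first term on the right is at least $1/(2q_{i-1})$ below the next larger
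multiple of $1/2$. For $0\le j<q_i/2$, the second term is less than
$1/(2q_{i-1})$. So the two rotations give the same sign $\sigma_j$ for these $j$.

Any $q_{i-1}$ consecutive steps of the earlier rotation visit each residue once.
Since $q_{i-1}$ is odd, their signs sum to $1$. Hence, for $0\le m<q_i/2$,
\begin{equation*}
H_i(m)=H_{i-1}(m)=\lfloor m/q_{i-1}\rfloor+H_{i-1}(m\bmod q_{i-1}).
\end{equation*}
As $q_i\ge3q_{i-1}$, this range contains $Z_{i-1}$. So $H_i$ is non-negative on
the range, and its zeros there are exactly $Z_{i-1}$.

For $0<j<q_i$, the residues of $jp_i$ and $(q_i-j)p_i$ lie in opposite halves of
the circle. Therefore $H_i(q_i-1)=0$, and $H_i(q_i-1-m)=H_i(m)$ for $0\le m<q_i$.
It follows that $H_i$ is non-negative on $[0,q_i-1]$, with zero set
\begin{equation*}
Z_{i-1}\cup(q_i-1-Z_{i-1})=Z_{i-1}\cup(d_i+Z_{i-1})=Z_i.
\end{equation*}
This completes the induction.
\qed

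\section{Proof of Lemma~\ref{lem:residues}}
\label{app:residues}

Put $u_r=-S$, and let $\tau_i=u_{i+1}+\dots+u_r$ for $0\le i\le r$. Then
$\tau_r=0$, and $\tau_0,\dots,\tau_{r-1}$ are non-zero by~(a). Define
\begin{equation*}
M=1+2\Bigl(\sum_{i=1}^r|u_i|\Bigr)\prod_{i=0}^{r-1}|\tau_i|.
\end{equation*}
This number is odd, it exceeds $\sum_i|u_i|$, and it is coprime to
$\tau_0,\dots,\tau_{r-1}$. Set $c_1=G+2$. For $2\le i\le r$, let $c_i$ be the even
number in $[G+2,\,G+1+2M]$ that satisfies
\begin{equation*}
c_i\tau_{i-1}\equiv\tau_{i-2}+\tau_i\pmod M.
\end{equation*}
It exists by the Chinese remainder theorem, and it can be found in polynomial
time.

Let $\theta_i=q_ip-p_iq$. We have $\theta_r=0$, $\theta_{r-1}=1$, $\theta_0=p$,
and $\theta_{i-2}=c_i\theta_{i-1}-\theta_i$. The numbers $\tau_i$ satisfy the same
recurrence modulo $M$. Downward induction therefore gives
\begin{equation*}
\theta_0>\theta_1>\dots>\theta_r
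\qquad\text{and}\qquad
\tau_i\equiv\tau_{r-1}\theta_i\pmod M.
\end{equation*}
So the numbers $e_i=\theta_{i-1}-\theta_i$, for $1\le i\le r$, are positive, their
sum is $p<q$, and
\begin{equation*}
e_i\equiv-d_ip\pmod q,\qquad\tau_{r-1}e_i\equiv u_i\pmod M.
\end{equation*}
Put $\eps_r=1$. The first congruence gives $(-mp)\bmod q=\sum_{i\le r}\eps_ie_i$.
By the second, this is divisible by $M$ exactly when $\sum_{i\le r}\eps_iu_i$ is.
The latter sum has absolute value less than $M$, so it is divisible by $M$ exactly
when it is $0$. This is equation~\eqref{eq:filter}.
\qed

\section{Proof of Lemma~\ref{lem:pack}}
\label{app:pack}

Write $b=p+q\ge2$ and $J=q+a_k$, so that $p'=b$ and $q'=3bJ+p$. The new bound is
$b+q'$. Hence the sequence $\test=(+q')(-q')$ can be taken exactly when the
counter is at most $b$. We replace every edge by a gadget, with fresh inner
locations, that has the same effect on values in $[0,b]$.

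An edge labelled $\pm1$, or $\pm a_i$ with $i<k$, is kept and followed by
$\test$. For the other labels we use the gadgets
\begin{equation*}
(+q')\;\bigl((-p')\,(+1)^e\,(-p')\,(-p')\bigr)^*\;(-p')^f\;\test,
\end{equation*}
where $e,f\in\{0,1\}$ and the star denotes a cycle. If the cycle is taken $j$
times, then the gadget changes $c$ to
\begin{equation*}
c'=c+\delta+(3b-e)(J-j),\qquad\text{where }\delta=p+eJ-fb.
\end{equation*}
For $(e,f)=(0,0)$, $(0,1)$ and $(1,1)$ we get $\delta=p$, $\delta=-q$ and
$\delta=a_k$, respectively.

The first edge and the final test force $c,c'\in[0,b]$. Since $|\delta|\le b$ and
$3b-e>2b$, we must have $j=J$. Conversely, if $c$ and $c+\delta$ lie in $[0,b]$,
then the path with $j=J$ is a run, because all values between the first edge and
the test lie in $[c+\delta,\,c+q']$. So the gadget realises exactly the update
$\delta$ on $[0,b]$.

Reversing the edges of a gadget and negating their labels realises the inverse
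relation. This provides the updates $-p$, $+q$ and $-a_k$. None of the gadgets
depends on the values of the parameters.
\qed

\section{Proof of Lemma~\ref{lem:systems}}
\label{app:systems}

We first bound the clocks. For each clock, add edges that reset it when it equals
$q$. Record in the location whether this has happened zero times, once, or more
often since the last original reset of that clock. In the first case its guards
are unchanged. In the second case a comparison with $q$ becomes a comparison with
$0$, and all other comparisons have a known outcome. In the third case every
comparison has a known outcome. It now suffices to consider runs in which both
clocks stay in the real interval $[0,q]$.

Cut this interval at $0,p,\dots,Kp,q$ into points and open intervals, called
\emph{cells}, which are ordered from left to right. For a location $l$, cells $X$
and $Y$, and a real $\delta\in X-Y$, the \emph{class} $(l,X,Y,\delta)$ is the
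non-empty set of states at $l$ with $x\in X$, $y\in Y$ and $x-y=\delta$. We give
it the following successors.
\begin{itemize}
\item A delay leads to every class $(l,X',Y',\delta)$ with $X'\ge X$ and
$Y'\ge Y$.
\item An edge from $l$ to $l'$ whose guard holds on $X\times Y$ leads to:
\begin{itemize}
\item $(l',X,Y,\delta)$, if it resets no clock;
\item every $(l',\{0\},Y,\delta')$ with $-\delta'\in Y$ and $\delta-\delta'\in X$,
if it resets only $x$;
\item every $(l',X,\{0\},\delta')$ with $\delta'\in X$ and $\delta'-\delta\in Y$,
if it resets only $y$;
\item $(l',\{0\},\{0\},0)$, if it resets both clocks.
\end{itemize}
\end{itemize}
Every step of the automaton induces a step between classes. Conversely, if
$C'\ne C$ is a successor of $C$, then every state in $C'$ can be reached from some
state in $C$. The initial class is a single state. Hence a location is reachable
if and only if one of its classes is reachable.

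Write $\delta=hq+z$, with $h\in\{-1,0,1\}$ and $z\in[0,q)$, and use $(l,X,Y,h)$ as
a vertex. All of the conditions above, including $\delta\in X-Y$, become
comparisons of $z$, $z'$ or $z'-z$ with numbers that are congruent modulo $q$ to
some $jp$ with $|j|\le K$. If the number lies in $(-q,q)$, then the comparison is
allowed in a $(q,p,K)$-system, and otherwise its outcome is known. Finally, add a
vertex $t$, which is entered with the label $z'=0$ from every vertex of a target
location.
\qed

\section{Proof of Lemma~\ref{lem:euclid}}
\label{app:euclid}

An edge is \emph{plain} if its label compares $z'-z$ only with $0$. It is
\emph{long} if its label compares $z'-z$ with a number written as $\pm(q-jp)$. A
long edge is \emph{one-sided} if only one of the two signs occurs in these
comparisons. By splitting on the sign of $z'-z$, we can replace any long edge with
two edges that are one-sided or not long.

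\paragraph{\bf Closure of plain edges.}

When $K=1$, there are only constantly many labels up to boolean equivalence. A
plain label defines a union of order types of $z$ and $z'$ relative to $0$, $p$
and $q-p$. Since the order is dense, these relations are closed under composition,
as well as under union. So, given a graph of plain edges, we can compute for each
pair of vertices a plain label that describes all paths between them. We call this
the \emph{closure}. It is found by saturation in polynomial time, because each
relation can grow only a constant number of times.

If $p=0$, then all comparisons with $\pm q$ have a known outcome. We may then take
$K=1$ and regard all edges as plain, so one closure solves the problem.

\paragraph{\bf Layers.}

Let $p>0$, and write $q=kp+r$ with $0\le r<p$. Note that $k\ge K$. Each
$z\in[0,q)$ has a unique representation $z=ip+u$, where $0\le i\le k$ and
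$u\in[0,p)$, with $u<r$ if $i=k$. The \emph{expansion} of the system has a copy of
every vertex in each \emph{layer} $i$, and it stores only $u$. Every edge $e$ gives
an edge from layer $i$ to layer $i'$, for all $i$ and $i'$. Its label is obtained
by substitution, together with the condition $u<r$ if $i=k$, and $u'<r$ if $i'=k$.
Call layer $i$ \emph{special} if $i\le K$ or $i\ge k-K$, and \emph{ordinary}
otherwise.

Since $z'-z=(i'-i)p+(u'-u)$ and $|u'-u|<p$, comparisons are transformed as
follows.
\begin{itemize}
\item Comparing $z$ with $jp$, or with $q-jp=(k-j)p+r$, becomes comparing $u$ with
$0$ in layer $j$, or with $r$ in layer $k-j$. In any other layer, the outcome is
determined by the order of the layers. Comparisons of $z$ with negative numbers
have a known outcome. The same applies to $z'$.
\item Comparing $z'-z$ with $jp$, where $|j|\le K$, becomes comparing $u'-u$ with
$0$ if $i'-i=j$. Otherwise the sign of $i'-i-j$ determines the outcome.
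\item Comparing $z'-z$ with $q-jp$ becomes comparing $u'-u$ with $r$ if
$i'-i=k-j$, and with $-(p-r)$ if $i'-i=k-j+1$. Otherwise the outcome is
determined. Unless both layers are special, we have $i'-i<k-K$, and so
$z'-z<q-jp$. The case of $-(q-jp)$ is symmetric.
\end{itemize}
Thus the expansion is an equivalent $(p,r,1)$-system, with its source and target
in layer $0$, and it has three properties.
\begin{enumerate}
\item Every non-plain edge comes from a long edge, and it joins special layers.
\item Unless both layers are special, a label depends only on $e$, on the
\emph{types} of $i$ and $i'$, and on $i'-i$ truncated to $[-K-1,K+1]$. Here each
special layer has its own type, and all ordinary layers share one type.
\item If $K=1$, then a one-sided long edge gives at most one long edge, which is
again one-sided. Indeed, the new edge must have $|i'-i|=k$, and its direction is
fixed.
\end{enumerate}

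\paragraph{\bf The algorithm.}

One step of the algorithm replaces the system by a contraction of its expansion.
We keep the source, the target, and the non-plain edges with their endpoints. We
replace the plain edges by their closure, restricted to the vertices that we keep.
This preserves reachability.

By property~1, a system with $m$ long edges is replaced by a system with at most
$(2K+2)^2m$ non-plain edges, and so with $O(K^2m+1)$ vertices. After the first step
we have $K=1$, and we make all long edges one-sided. By properties~1 and~3, their
number never increases again. So all of the systems obey one polynomial size
bound. Each step replaces $(q,p)$ by $(p,q\bmod p)$, and so we reach $p=0$ after
$O(\log q)$ steps.

\paragraph{\bf Computing one step.}

It remains to compute the restricted closure without writing down the expansion.
If $k\le2K+2$, then the expansion is small, and we compute the closure directly.

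Otherwise, we list the edges between special layers explicitly. Every other edge
between different layers is replaced by a path of auxiliary vertices, which
carries $u$ unchanged through one layer at a time, and which applies the label at
its destination. An auxiliary vertex remembers only $e$, the direction, the type of
the starting layer, and the distance travelled, truncated at $K+1$. A path that
starts in a special layer may finish only in an ordinary layer. By property~2, the
remembered information determines the label. So the closure between the original
vertices is unchanged, and each layer still has polynomially many vertices.

Now every edge that touches an ordinary layer stays in that layer or joins it to
an adjacent one. All ordinary layers have the same internal edges, and all pairs
of consecutive ordinary layers are joined in the same way. For $h\ge1$, let $C_h$
be the closure of the subgraph on $h+1$ consecutive ordinary layers, restricted to
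the first and the last of them. We obtain $C_{h+h'}$ by gluing $C_h$ and $C_{h'}$
along one layer, and taking a closure on three layers. By repeated squaring,
$O(\log k)$ closures summarise all of the ordinary layers. One more closure, which
includes the special layers, completes the step in polynomial time.
\qed

\end{document}
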